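\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\p{\partial}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{A direct proof of the existence of bilaterally symmetric extremal
K\"ahler metrics on $\mathbb{CP}^2\sharp 2\overline{\mathbb{CP}^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Calabi \cite{Calabi} proposed to represent a K\"ahler class by a critical
point of the functional $\int s^2d\mu$, where $s$ is the scalar curvature.
Such a metric is called extremal, and it is characterized by the condition
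that $\nabla^{1,0}s$ be holomorphic.

Let $M=\mathbb{CP}^2\sharp 2\overline{\mathbb{CP}^2}$, regarded as the
one-point blow-up of $\mathbb{CP}^1\times\mathbb{CP}^1$. Write $F_1,F_2$ for
the classes of the two rulings and $E$ for the exceptional class. Up to
scale, the K\"ahler classes fixed by $F_1\leftrightarrow F_2$ are
\[
[\omega]_x=(1+x)(F_1+F_2)-xE,\qquad 0<x<\infty .
\]
Chen-LeBrun-Weber named these classes bilaterally symmetric, and they
obtained their Einstein metric on $M$ from the following result.\\

\noindent{\bf Theorem A} \cite{CLW} {\it There is an explicit $L>0$ such that
$[\omega]_x$ contains an extremal metric whenever $0<x<L$.}\\

He \cite{He07} removed the restriction $x<L$, and LeBrun \cite{LeBrun} later
treated a larger region of the K\"ahler cone. These proofs all deform the
K\"ahler class. They start from a gluing theorem \cite{APS} or from a
K\"ahler-Einstein metric, bound the Sobolev constant, apply the orbifold
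compactness theorem of Chen-Weber \cite{CW}, and then exclude ALE bubbles. A
second route is to check that the moment polygon is stable and to quote a
general existence theorem, either that of Chen-Li-Sheng \cite{CLS} or that of
Chen-Cheng \cite{CC1,CC2} and He \cite{He19}. The analysis is then contained
in the long proof of the quoted theorem.

In this note we prove He's theorem without using any of these results.

\begin{theo}\label{main}
For every $x\in(0,\infty)$, the class $[\omega]_x$ on
$\mathbb{CP}^2\sharp 2\overline{\mathbb{CP}^2}$ contains an extremal K\"ahler
metric.
\end{theo}

We fix the class and deform the prescribed scalar curvature, along the toric
continuity path of Donaldson \cite{D08}. Thus any invariant metric can serve
as the starting point. The a priori estimates are proved in full, by the
maximum principle, the area formula and integration by parts, and no blow-up
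limit is taken. Besides the standard formulas of toric and K\"ahler geometry,
we quote only linear elliptic theory and the Evans-Krylov estimate.

The order of the estimates is that of Chen-Cheng \cite{CC1}, and there are two
shortcuts. In Lemma \ref{zero}, the Legendre transform of the logarithm of the
volume density bounds the potential and the volume ratio together. This
replaces the entropy bound, the $\alpha$-invariant and the auxiliary
Monge-Amp\`ere equation. In Lemma \ref{sup}, one application of Alexandrov's
maximum principle replaces the Moser iteration. The sources of the other ideas
are listed in Remark \ref{credit}.\\

Fix $x$ and put $b=1/(1+x)\in(0,1)$. By scaling, it is enough to treat the
class $2\pi b[\omega]_x$. Its moment polygon is the pentagon
\[
P=\{y\in\R^2:\ 0\le y_1\le1,\ \ 0\le y_2\le 1,\ \ y_1+y_2\le 1+b\}.
\]
Let $\ell_1,\dots,\ell_5$ be the functions $y_1$, $y_2$, $1-y_1$, $1-y_2$,
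$1+b-y_1-y_2$ which define the edges. Let $d\sigma$ be the measure on $\p P$
equal to $|dy_2|$ on the vertical edges and to $|dy_1|$ on the others. All
metrics and potentials on $M$ will be invariant under the real $2$-torus, and
$y:M\to P$ denotes the moment map of the metric under consideration. Our
conventions are $\Delta=g^{i\bar j}\p_i\p_{\bar j}$ and
$s=\tr_\omega\Ric(\omega)$.

Choose a metric $\omega_0$ in the class, and mark its data by a subscript $0$.
Its scalar curvature is $A_0(y_0)$ for some $A_0\in C^\infty(P)$. Let $A_1$ be
the unique affine function with
\begin{equation}\label{affine}
\int_PA_1f\,dy=\int_{\p P}f\,d\sigma\qquad\text{for all affine }f,
\end{equation}
and put $A_t=(1-t)A_0+tA_1$. We look for metrics $\omega$ in the class such
that
\begin{equation}\label{path}
s(\omega)=A_t(y),\qquad 0\le t\le1 .
\end{equation}
The metric $\omega_0$ is a solution for $t=0$. A solution for $t=1$ is
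extremal, because each $\nabla^{1,0}y_i$ is holomorphic. The main work is the
following compactness statement.

\begin{prop}\label{compact}
Let $0<t_0\le t\le 1$ and let $\omega$ solve \eqref{path}. After pulling back
by an element of $(\C^*)^2$, we can write $\omega=\omega_0+\ddb\varphi$ with
\[
\omega\ge C^{-1}\omega_0,\qquad \|\varphi\|_{C^k(M)}\le C_k\quad(k\ge0),
\]
where the constants depend only on $b$, $\omega_0$, $t_0$ and $k$.
\end{prop}

We recall the toric formalism \cite{Guillemin,Abreu}; see also
\cite{Apostolov}. On the open orbit $(\C^*)^2$ put $\xi_i=\log|z_i|^2$. There
$\omega=\ddb\Phi$, where $\Phi=\Phi_0+\varphi$ is a convex function of $\xi$,
and $y=D\Phi$ maps $\R^2$ diffeomorphically onto the interior of $P$. The
Legendre transform $u(y)$ of $\Phi$ differs from $\sum\ell_j\log\ell_j$ by a
smooth function on $P$. We have $Du=\xi$ and
$(u^{ij}):=(D^2u)^{-1}=D^2\Phi$, and $\sup|\varphi|=\sup|u-u_0|$. Put
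$w=\det D^2\Phi$, so that $dy=w\,d\xi$. The scalar curvature is
\begin{equation}\label{abreu}
s=-\Phi^{ij}\frac{\p^2\log w}{\p\xi_i\p\xi_j}
=-\frac{\p^2u^{ij}}{\p y_i\p y_j}
=-\frac{u^{ij}}{w}\frac{\p^2w}{\p y_i\p y_j}.
\end{equation}
The last equality holds because $u^{ij}/w$, the cofactor matrix of $D^2u$, is
divergence free. Integration by parts \cite[Lemma 3.3.5]{D02} gives
\begin{equation}\label{parts}
\int_Pu^{ij}f_{ij}\,dy=\int_{\p P}f\,d\sigma-\int_Psf\,dy
\end{equation}
for every convex $f$ which is continuous on $P$ and smooth in the interior. In
particular \eqref{affine} holds for every $A_t$ in place of $A_1$.

We also need the anticanonical pentagon and its support function,
\[
Q=\{q\in\R^2:\ |q_1|\le1,\ |q_2|\le1,\ q_1+q_2\le1\},\qquad
h(\xi)=\max_{q\in Q}\langle q,\xi\rangle .
\]
Each vertex of $P$ gives an affine chart $(\zeta_1,\zeta_2)$ of $M$, and the
closed unit bidiscs of these five charts cover $M$. On each bidisc
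$e^{-h}=|\zeta_1\zeta_2|^2$, while $w_0$ is $|\zeta_1\zeta_2|^2$ times a
smooth positive function. Hence
\begin{equation}\label{support}
\log w_0+h\quad\text{is bounded on }\R^2 .
\end{equation}

Finally, an elementary computation in the Appendix produces an interior point
$o\in P$ and a number $\theta<1$ such that
\begin{equation}\label{stable}
\int_PA_1f\,dy\le\theta\int_{\p P}f\,d\sigma
\qquad\text{for all continuous convex $f$ with }f\ge f(o)=0 .
\end{equation}

From now on $\omega$ is as in Proposition \ref{compact}, and $C$ denotes
constants with the dependence stated there. Note that $|s|\le C$. Translating
$\xi$ and adding a constant to $\varphi$ preserve \eqref{path} and change $u$
by an arbitrary affine function. So we may assume that $u\ge u(o)=0$. Put
\[
F=\log\frac{\omega^2}{\omega_0^2}=\log\frac{w}{w_0},\qquad
T=\tr_\omega\omega_0,\qquad N=\tr_{\omega_0}\omega .
\]
Then $N=e^FT$, since the dimension is two, and
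\begin{equation}\label{eqF}
\Delta F=\tr_\omega\Ric(\omega_0)-s,\qquad \Delta\varphi=2-T .
\end{equation}

\begin{lemma}\label{first}
$\int_P|Du|\,dy\le C$ and $w\le C$.
\end{lemma}
\begin{proof}
Apply \eqref{parts} with $f=u$, both for $\omega$ and for $\omega_0$. Together
with \eqref{stable}, this gives
\[
2|P|=(1-t)\int_Pu_0^{ij}u_{ij}\,dy
+t\left(\int_{\p P}u\,d\sigma-\int_PA_1u\,dy\right)
\ge t_0(1-\theta)\int_{\p P}u\,d\sigma .
\]
The total variation of a nonnegative convex function on an interval is at most
the sum of its two end values. Using this on the horizontal and vertical
chords of $P$, we get $\int_P|Du|\,dy\le2\int_{\p P}u\,d\sigma\le C$.

On $P$ we have $1\le3-|y|^2\le3$, and $w$ vanishes on $\p P$. So
$w/(3-|y|^2)$ attains its maximum $k$ at an interior point. At that point
$k\le w\le3k$ and $D_y^2w\le-2kI$, and \eqref{abreu} gives
\[
3k|s|\ge sw\ge2k(u^{11}+u^{22})\ge4k\sqrt w\ge 4k\sqrt k .
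\]
Hence $k\le C$, and $w\le3k\le C$ everywhere.
\end{proof}

\begin{lemma}\label{zero}
$|\varphi|\le C$ and $|F|\le C$.
\end{lemma}
\begin{proof}
Put $\psi=-\log w$, a function of $\xi$ which need not be convex, and consider
\[
\psi^*(q)=\sup_{\xi\in\R^2}\big(\langle q,\xi\rangle-\psi(\xi)\big),
\qquad q\in Q .
\]
By \eqref{support}, $\psi-h$ is bounded, though not yet uniformly. So $\psi^*$
is a finite convex function, and the supremum is attained when $q$ is interior
to $Q$. A maximizing point $\xi$ satisfies $D\psi(\xi)=q$ and lies in the set
$\Gamma=\{D^2\psi\ge0\}$. Moreover $\xi=D\psi^*(q)$ if $\psi^*$ is
differentiable at $q$, which is the case for almost every $q$.

By \eqref{abreu}, $\Phi^{ij}\psi_{ij}=s$. So on $\Gamma$ the
arithmetic-geometric mean inequality gives $\det D^2\psi\le(s/2)^2w\le Cw$.
The area formula for the map $D\psi$ now shows that, for $p\ge1$,
\[
\int_Q|D\psi^*|^pdq\le\int_\Gamma|\xi|^p\det D^2\psi\,d\xi
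\le C\int_{\R^2}|\xi|^pw\,d\xi .
\]
Since $w\le C$, we also have $\psi^*(q)\le\langle q,D\psi^*(q)\rangle+C$
almost everywhere. Therefore $\psi^*_+=\max(\psi^*,0)$ satisfies
\begin{equation}\label{key}
\|\psi^*_+\|^p_{W^{1,p}(Q)}\le C_p\left(1+\int_{\R^2}|\xi|^pw\,d\xi\right)
=C_p\left(1+\int_P|Du|^pdy\right).
\end{equation}

We use \eqref{key} twice. For $p=1$ the right side is bounded by Lemma
\ref{first}. A convex function is at most its mean over a disc centered at the
given point, and $Q$ contains $\{|q|\le1/2\}$. Hence $\psi^*\le C$ on
$\{|q|\le1/4\}$, which says that
\[
w\le Ce^{-|\xi|/4}.
\]
So the right side of \eqref{key} is bounded for $p=3$ as well. Morrey's
inequality on $P$, with $u(o)=0$, gives $|u|\le C$ and hence $|\varphi|\le C$.
Morrey's inequality on $Q$ gives $\psi^*\le C$ throughout the interior of $Q$,
which says that $\log w\le C-h$. By \eqref{support}, $F\le C$.

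For the lower bound, fix $\lambda>0$ with
$\Ric(\omega_0)\le(\lambda-1)\omega_0$ and put $G=F+\lambda\varphi$. By
\eqref{eqF},
\begin{equation}\label{eqG}
\Delta G\le C-T .
\end{equation}
At a minimum point of $G$ we get $2e^{-F/2}\le T\le C$. Since $\varphi$ is
bounded, $G$ and $F$ are bounded below on $M$.
\end{proof}

\begin{lemma}\label{integral}
$\int_MT^{16}\omega_0^2\le C$.
\end{lemma}
\begin{proof}
The Aubin-Yau inequality (see \cite[Chapter 3]{Sz}) states that
\[
\Delta\log N\ge-\frac{\tr_{\omega_0}\Ric(\omega)}{N}-CT,
\]
where $C$ depends only on the curvature of $\omega_0$. Here
\[
-\tr_{\omega_0}\Ric(\omega)=\Delta_0F-s_0\ge\Delta_0G-\lambda N-C,
\]
and $1/N\le T$. Put $v=\log T-pG=\log N-F-pG$, and fix $p\ge16$ large. By
\eqref{eqF} and \eqref{eqG},
\[
\Delta v\ge\frac{\Delta_0G}{N}+T-C .
\]
Multiply by $e^{pv}\omega^2$ and integrate. We have
$e^{pv}\omega^2/N=\Theta\,\omega_0^2$ with $\Theta=e^{(p-1)v-pG}$, so
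\begin{equation}\label{int}
-p\int_Me^{pv}|\p v|^2\omega^2\ge\int_M\Theta\,\Delta_0G\,\omega_0^2
+\int_Me^{pv}(T-C)\,\omega^2 .
\end{equation}
Integrate the middle term by parts, complete the square, and use
$|\p v|_0^2\le N|\p v|^2$:
\begin{align*}
\int_M\Theta\,\Delta_0G\,\omega_0^2
&=\int_M\Theta\big(p|\p G|_0^2-(p-1)\re\langle\p v,\p G\rangle_0\big)\omega_0^2\\
&\ge-\frac p4\int_M\Theta|\p v|_0^2\,\omega_0^2
\ \ge\ -\frac p4\int_Me^{pv}|\p v|^2\omega^2 .
\end{align*}
So the last integral in \eqref{int} is at most $0$. By Lemma \ref{zero},
$e^{pv}\omega^2$ is uniformly comparable to $T^p\omega_0^2$. Thus
$\int_MT^{p+1}\omega_0^2\le C\int_MT^p\omega_0^2$, and H\"older's inequality
finishes the proof.
\end{proof}

\begin{lemma}\label{sup}
$T\le C$ and $|\p F|\le C$.
\end{lemma}
\begin{proof}
Cover $M$ by finitely many coordinate balls $\{|z|<1/2\}$ whose charts extend
beyond the closure of $B=\{|z|<1\}$. On $B$ put
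\[
f=\log\det(g_{i\bar j}),\qquad \Psi=|\p f|^2,\qquad
\tau=\sum_kg^{k\bar k}=\sum_k|\p z_k|^2 .
\]
Then $f-F$ is a fixed smooth function, $|f|\le K$ for a uniform $K\ge1$, and
$\tau$ is uniformly comparable to $T$. Also $\tau\ge2e^{-K/2}$,
$R_{i\bar j}=-f_{i\bar j}$ and $\Delta f=-s$. From \eqref{path} and
$|\p y_k|^2=\Phi_{kk}\le N(\Phi_0)_{kk}$ we get $|\p s|^2\le C\tau$.

We compute with covariant derivatives in a unitary frame for $\omega$. Put
$S=f_{i\bar j}f_{\bar i}f_j$, so that $|S|\le|\Ric|\Psi$. Bochner's formula,
applied to the holomorphic functions $z_k$ and to $f$, gives
\[
\Delta\tau\ge-|\Ric|\tau,\qquad
\Delta\Psi=\sum|f_{ij}|^2+|\Ric|^2-S-2\re\langle\p s,\p f\rangle .
\]
We also have $\Psi_jf_{\bar j}=f_{ij}f_{\bar i}f_{\bar j}+S$. So for any
function $\gamma=\gamma(f)$,
\begin{align*}
e^{-\gamma}\Delta(e^\gamma\Psi)
={}&\sum|f_{ij}+\gamma'f_if_j|^2+|\Ric|^2+(2\gamma'-1)S+\gamma''\Psi^2\\
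&-\gamma's\Psi-2\re\langle\p s,\p f\rangle .
\end{align*}
Take $\gamma=(f+\epsilon f^2)/2$ with $\epsilon=1/(4K^2)$. Then
$\gamma''=\epsilon$ and
\[
|(2\gamma'-1)S|\le2\epsilon K|\Ric|\Psi
\le\frac12|\Ric|^2+\frac\epsilon2\Psi^2 .
\]
The two terms containing $s$ are bounded by
$C(\Psi+\tau)\le\frac\epsilon4\Psi^2+C\tau^2$. Hence $U=e^\gamma\Psi+\tau$
satisfies
\[
\Delta U\ge c_1\big(|\Ric|^2+\Psi^2\big)-|\Ric|\tau-C\tau^2
\ge c_2U^2-C\tau^2
\]
for uniform constants $c_1,c_2>0$.

Let $\eta=1-|z|^2$. Since $\Delta\eta=-\tau$ and $|\p\eta|^2\le\tau$, Young's
inequality gives
\[
\Delta\eta^{-4}\le24\tau\eta^{-6}\le c_2\eta^{-8}+C\tau^4 .
\]
The function $V=U-\eta^{-4}$ tends to $-\infty$ at $\p B$. On the set
$\Omega=\{V>0\}\Subset B$ we have $U^2>\eta^{-8}$, and so
$\Delta V\ge-C\tau^4$.

Alexandrov's maximum principle \cite[Theorem 9.1]{GT} says the following. If
$(a^{ij})>0$ and $a^{ij}V_{ij}\ge-H$ on an open set
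$\Omega\subset B\subset\R^4$, and $V=0$ on $\p\Omega$, then
$\sup_\Omega V\le C\|H(\det a^{ij})^{-1/4}\|_{L^4(\Omega)}$ with an absolute
constant $C$. For the operator $\Delta$, the real determinant $\det a^{ij}$ is
a constant multiple of $e^{-2f}$, so it is bounded below. By Lemma
\ref{integral},
\[
\sup_BV\le C\|\tau^4\|_{L^4(B)}\le C .
\]
Thus $U\le C$ on $\{|z|<1/2\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
By Lemmas \ref{zero} and \ref{sup}, $C^{-1}\omega_0\le\omega\le C\omega_0$,
$\varphi$ is bounded, and $F$ is uniformly Lipschitz. We use the Evans-Krylov
estimate in the following form \cite[Theorem 1.1]{Wang}: a smooth
plurisubharmonic function on a ball has an interior $C^{2,\alpha}$ bound, for
some $\alpha\in(0,1)$, in terms of its sup norm, an upper bound for its
Euclidean Laplacian, and the Lipschitz norm of the logarithm of its
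Monge-Amp\`ere determinant. Applied to local potentials of $\omega$, it bounds
$\varphi$ in $C^{2,\alpha}$.

Note that $y_i=(y_0)_i+\p\varphi/\p\xi_i$, where $\p/\p\xi_i$ extends to a
smooth vector field on $M$. So if $\varphi$ is bounded in $C^{k,\alpha}$ with
$k\ge2$, then the Schauder estimate for \eqref{eqF}, with $s=A_t(y)$, bounds
$F$ in $C^{k,\alpha}$. The Schauder estimate for the derivative of
$\omega^2=e^F\omega_0^2$ then bounds $\varphi$ in $C^{k+1,\alpha}$. The
proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\subset[0,1]$ be the set of $t$ for which \eqref{path} has a smooth
solution. It contains $0$, and it is closed by Proposition \ref{compact} and
the Arzel\`a-Ascoli theorem. It remains to show that $I$ is open.

Let $\omega$ be a solution at time $t$, and put $\cD=\bar\p\nabla^{1,0}$.
Under a variation $\dot\varphi$ of the potential, $s$ changes by
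$-\cD^*\cD\dot\varphi+\langle\p s,\p\dot\varphi\rangle$ (see
\cite[Chapter 4]{Sz}). The function $A_t(y)$ changes by
\[
\sum_i\frac{\p A_t}{\p y_i}\frac{\p\dot\varphi}{\p\xi_i}
=\langle\p s,\p\dot\varphi\rangle .
\]
So the linearization of $s-A_t(y)$ is the self-adjoint elliptic operator
$-\cD^*\cD$. A real invariant function $f$ has
$\nabla^{1,0}f=\sum(\p f/\p y_i)\,z_i\,\p/\p z_i$, so it lies in the kernel
exactly when it is affine in $y$. Hence the map
\[
(\varphi,\ell)\longmapsto s-(A_t+\ell)(y),\qquad
\varphi\in C^{4,\alpha}\text{ invariant},\quad\ell\text{ affine},
\]
has a surjective derivative onto the invariant $C^\alpha$ functions. By the
implicit function theorem, for $t'$ near $t$ there is a metric with
$s=(A_{t'}+\ell)(y)$ for some affine $\ell$. It is smooth by the bootstrap
above. Taking $f=\ell$ in \eqref{parts}, and using \eqref{affine} for
$A_{t'}$, we get $\int_P\ell^2dy=0$. So $\ell=0$ and $t'\in I$.

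Therefore $I=[0,1]$, and the solution at $t=1$ is extremal.
\end{proof}

\begin{rem}
If $\omega_0$ is invariant under the interchange of the two factors, then the
whole argument can be run with symmetric potentials, because the point $o$
chosen below lies on the diagonal. The resulting extremal metric is then
itself bilaterally symmetric.
\end{rem}

\begin{rem}\label{credit}
Both estimates in Lemma \ref{first} follow Donaldson \cite{D02,D05}. In Lemma
\ref{zero}, the contact set argument is Alexandrov's (compare the envelope
method of Guedj-Lu \cite{GL}), and the use of Morrey's inequality for a
Legendre transform comes from the work of Wang-Zhu \cite{WZ} on solitons. The
lower bound for $F$ is due to He-Zeng; see \cite{CC1}. Lemma \ref{integral} is
the integral estimate of Chen-Cheng \cite{CC1}, arranged so that no gradient
bound for $\varphi$ is needed. The test function in Lemma \ref{sup} is a
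modification of theirs, and a convex weight producing the term $\Psi^2$
already appears in the work of Chen-Li-Sheng \cite{CLSa}. The radial estimate
in the Appendix is a variant of the stability criterion of Zhou-Zhu \cite{ZZ},
who verified their criterion for the anticanonical class of $M$.
\end{rem}

\section{Appendix}
It remains to establish \eqref{stable}. Put $\rho=1-y_1-y_2$, which ranges
over $[-b,1]$ on $P$, and
\[
\kappa=\max\left\{\frac12,\frac{1+b}3\right\},\qquad o=(\kappa,\kappa).
\]

\begin{lemma}\label{numbers}
We have $A_1=a_0+a_1\rho$ with $a_1>0$, and $A_1>0$ on $P$. The number
$A_*=a_0+\frac34a_1$ satisfies $\kappa A_*<3$.
\end{lemma}
\begin{proof}
By symmetry $A_1$ has the form $a_0+a_1\rho$. The image of $dy$ under $\rho$
is $(1-|\rho|)d\rho$, so the moments $m_k=\int_P\rho^kdy$ are
\[
m_0=\frac12+b-\frac{b^2}2,\qquad m_1=\frac16-\frac{b^2}2+\frac{b^3}3,\qquad
m_2=\frac1{12}+\frac{b^3}3-\frac{b^4}4 .
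\]
Taking $f=1$ and $f=\rho$ in \eqref{affine} gives $a_0m_0+a_1m_1=3+b$ and
$a_0m_1+a_1m_2=1-b$. The number $\delta=72(m_0m_2-m_1^2)$ is positive by the
Cauchy-Schwarz inequality, and solving the system gives
\begin{align*}
\delta&=1+6b+9b^2+4b^3-3b^4-6b^5+b^6,\\
\delta a_0&=6+18b+36b^2+12b^3-6b^4-18b^5,\\
\delta a_1&=24b(1-b^3).
\end{align*}
So $a_1>0$, and
\begin{align*}
\delta(a_0-ba_1)&=6(1+3b+2b^2+2b^3-b^4+b^5),\\
\delta(6-A_*)&=6b^2(3+2b+b^2-3b^3+b^4),\\
\delta\big(9-(1+b)A_*\big)&=3(1-3b^3)^2+3b(4+3b+2b^2-5b^3-4b^4).
\end{align*}
All three are positive for $0<b<1$. The first gives $A_1>0$ on $P$, and the
other two give $\kappa A_*<3$.
\end{proof}

\begin{proof}[Proof of \eqref{stable}]
The numbers $\ell_j(o)$ are $\kappa$, $1-\kappa$ and $1+b-2\kappa$, and they
all lie in $(0,\kappa]$. In particular $o$ is an interior point. Since
$\rho(o)\le0$, we have $\rho(\frac14o+\frac34y)\le\frac34$, and hence
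$A_1(\frac14o+\frac34y)\le A_*$, for every $y\in P$.

Cut $P$ into five triangles with vertex $o$. Parametrize the triangle over the
edge $e_j=P\cap\{\ell_j=0\}$ by $o+r(y-o)$, with $y\in e_j$ and $0\le r\le1$.
Its area element is $\ell_j(o)\,r\,dr\,d\sigma$. If $f$ is convex and
$f\ge f(o)=0$, then $0\le f(o+r(y-o))\le rf(y)$. As $A_1$ is positive and
affine,
\begin{align*}
\int_PA_1f\,dy
&\le\sum_j\ell_j(o)\int_{e_j}f(y)\int_0^1A_1\big(o+r(y-o)\big)r^2dr\,d\sigma\\
&=\sum_j\frac{\ell_j(o)}3\int_{e_j}A_1\big(\tfrac14o+\tfrac34y\big)f(y)\,d\sigma
\ \le\ \frac{\kappa A_*}3\int_{\p P}f\,d\sigma .
\end{align*}
By Lemma \ref{numbers}, this is \eqref{stable} with $\theta=\kappa A_*/3<1$.
\end{proof}

\end{document}
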